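\documentclass[12pt]{amsart}
\usepackage[margin=0.9in]{geometry}
\usepackage{amssymb, amsmath, mathrsfs}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\nC}{\mathbf{C}}
\newcommand{\nP}{\mathbf{P}}
\newcommand{\sO}{\mathscr{O}}
\newcommand{\sR}{\mathscr{R}}
\DeclareMathOperator{\gon}{gon}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Sym}{Sym}

\begin{document}

\title[A short proof of the effective gonality theorem]{A short proof of the effective gonality theorem for algebraic curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{14H51, 13D02}
\keywords{gonality conjecture, Koszul cohomology, symmetric product of a curve, kernel bundle}

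\begin{abstract}
Green--Lazarsfeld conjectured, and Ein--Lazarsfeld proved, that the weight-one syzygies of a line bundle of large degree on a smooth projective curve detect the gonality of the curve. In 2024, Niu--Park found the sharp degree bound and the exceptions at its boundary. In this paper, we give a short proof of their theorem, including the exceptional cases, and of the general vanishing theorem behind it. We replace an exterior power of a kernel bundle by a tensor power and remove the factors one at a time. Each step rests on the fact that a torsion-free sheaf on a curve with one zero stalk is zero.
\end{abstract}

\maketitle

%==================================================================
\section{Introduction}

\noindent The ground field is $\nC$. Let $B$ and $L$ be line bundles on a smooth projective curve $C$ of genus $g$, and put $r(L):=h^0(C,L)-1$. The \emph{Koszul cohomology} group $K_{p,q}(C,B;L)$ is the middle cohomology of
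$$
\wedge^{p+1}H^0(L)\otimes H^0(B\otimes L^{q-1})\to\wedge^pH^0(L)\otimes H^0(B\otimes L^q)\to \wedge^{p-1}H^0(L)\otimes H^0(B\otimes L^{q+1}).
$$
For globally generated $L$, it records the generators of degree $p+q$ in the $p$-th term of the minimal free resolution of $\bigoplus_j H^0(B\otimes L^j)$ over $\Sym H^0(L)$. We omit $B$ from the notation when $B=\sO_C$.

\medskip

The \emph{gonality} $\gon(C)$ is the least degree of a line bundle on $C$ with two independent sections. Such a line bundle produces syzygies of weight one \cite[Appendix]{Green}, and Green--Lazarsfeld \cite[Conjecture 3.7]{GL} predicted that, when $\deg L\gg 0$, the last nonzero group $K_{p,1}(C;L)$ occurs at $p=r(L)-\gon(C)$. Ein--Lazarsfeld \cite{EL} proved this, and Rathmann \cite{Rathmann} showed that $\deg L\geq 4g-3$ is enough. Farkas--Kemeny \cite{FK} reached the bound $2g+\gon(C)-1$ for general curves of given gonality, while Castryck \cite{Castryck} found that it fails for plane curves. The final answer is due to Niu--Park.

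\begin{theorem}[{\cite[Theorem 1.1]{NP}}]\label{thm:gon}
Let $C$ be a smooth projective curve of genus $g\geq 2$, and let $L$ be a line bundle with $\deg L\geq 2g+\gon(C)-2$. Set $\varepsilon:=1$ in the two cases below, and $\varepsilon:=0$ otherwise:
\begin{enumerate}
\item $L=\omega_C\otimes H$, where $|H|$ embeds $C$ in $\nP^2$ as a curve of degree $\geq 4$;
\item $L=\omega_C(\xi)$, where $\xi$ is effective of degree $\gon(C)$ and $\dim|\xi|=1$.
\end{enumerate}
Then
$$
K_{p,1}(C;L)\neq 0\quad\Longleftrightarrow\quad 1\leq p\leq r(L)-\gon(C)+\varepsilon.
$$
The degree of $L$ is $2g+\gon(C)-1$ in case $(1)$ and $2g+\gon(C)-2$ in case $(2)$.
\end{theorem}

The purpose of this paper is to give a simpler proof of Theorem \ref{thm:gon}. Green's duality theorem \cite[\S 2.c]{Green} states that if $L$ is globally generated of positive degree, then
\begin{equation}\label{eq:duality}
K_{i,1}(C;L)^\vee\cong K_{r(L)-1-i,1}(C,\omega_C;L)\quad\text{for all $i$}.
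\end{equation}
Through this duality, the hard half of Theorem \ref{thm:gon} becomes the case $B=\omega_C$ of the next result, which we also reprove in full. Here $p\geq 0$, and $B$ is called \emph{$p$-very ample} if $H^0(C,B)$ surjects onto $H^0(\xi,B|_\xi)$ for all effective divisors $\xi$ of degree $p+1$.

\begin{theorem}[{\cite[Theorem 1.3]{NP}}]\label{thm:van}
On a smooth projective curve $C$ of any genus, let $B$ be a $p$-very ample line bundle, and let $L$ be a line bundle such that
$$
h^1(C,L\otimes B^{-1})\leq r(B)-p-1.
$$
Then $K_{p,1}(C,B;L)=0$, and $L$ is $p$-very ample.
\end{theorem}

Following Voisin \cite{Voisin} and Ein--Lazarsfeld \cite{EL}, one works on the symmetric product $C_{p+1}$. It carries a vector bundle $M$ with fiber $H^0(C,B(-\xi))$ over $\xi$ and, for each line bundle $A$ on $C$, a line bundle $N_A$ with fiber $\det H^0(\xi,A|_\xi)$. The group $K_{p,1}(C,B;L)$ embeds in $H^1(M\otimes N_L)$. Niu--Park pass to the Serre dual
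$$
H^p(C_{p+1},\wedge^nM\otimes N_A),\quad\text{where } n=r(B)-p-1 \text{ and } A=\omega_C\otimes B\otimes L^{-1},
$$
and the substance of their proof is the vanishing of this group. They compute all higher direct images on $C_{p+1}$ of certain line bundles on the products $C_{p+1}\times C_j$ with $j\leq n$, and run a recursion through the resulting Leray spectral sequences. They then dualize again, project to $C_j$, and estimate the dimensions of the secant loci that support the new direct images. Park's survey \cite{Park} takes the same route, and we know of no other proof of the sharp bound. For Rathmann's case $h^1(C,L\otimes B^{-1})=0$, Lee--Li--Park \cite[Section 3]{LLP} recently gave a short argument using the Buchsbaum--Rim complex and an induction on $p$.

\medskip

We prove instead a statement about tensor powers, which is stronger and lends itself to induction.

\begin{theorem}\label{thm:tensor}
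Let $B$ be $p$-very ample, let $A$ be any line bundle on $C$, and let $n\geq 0$ and $m\leq p$ be integers with $h^0(C,A)\leq p+n-m$. Then
$$
H^m(C_{p+1},M^{\otimes n}\otimes N_A)=0.
$$
\end{theorem}

The idea is that \emph{one factor $M$ can be traded for subtracting one general point from $A$}. This lowers both $n$ and $h^0(C,A)$ by one, unless $h^0(C,A)$ is already zero, so it preserves the hypothesis. At a special point $h^0(C,A)$ may fail to drop. There, however, we only need vanishing in degrees below $m$, where the hypothesis has one unit to spare. After $n$ steps, what remains is the fact that $\wedge^jV=0$ when $j>\dim V$.

\medskip

This induction, together with the elementary Lemma \ref{lem:family}, replaces Lemma 2.3, Propositions 3.1 and 3.3, Corollary 3.4 and Theorem 3.5 of \cite{NP}. There is no second symmetric product, no spectral sequence differential to control, and no secant locus. We also identify the exceptional cases of Theorem \ref{thm:gon} by the adjunction formula, whereas the deduction in \cite[Section 5]{NP} goes through the Clifford index, the Clifford dimension and a theorem of Coppens--Martens. Beyond textbook material, we quote only the duality (\ref{eq:duality}) and the Green--Lazarsfeld nonvanishing theorem, and neither is needed for Theorems \ref{thm:van} and \ref{thm:tensor}.

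\medskip

Several ingredients are borrowed. The reduction by Serre duality and the numerical range in Theorem \ref{thm:tensor} come from \cite{NP}, where the version for exterior powers is proved. Twisting by an incidence divisor and comparing the two projections is a technique of \cite{CKP, NP}, and projection to a single copy of $C$ is also used in \cite{LLP}. Replacing exterior powers by tensor powers is a familiar device in the study of syzygies; see \cite{EL93}. The model for $p=0$ is Green's vanishing theorem \cite[Theorem 3.a.1]{Green}. Our contribution is the induction on the number of tensor factors, with $p$ and $B$ fixed.

\medskip

Section \ref{sec:prelim} sets up the bundles on the symmetric product. Theorems \ref{thm:tensor} and \ref{thm:van} are proved in Section \ref{sec:van}. Section \ref{sec:nonvan} recalls the nonvanishing theorem and describes the exceptional line bundles, and Section \ref{sec:gon} deduces Theorem \ref{thm:gon}.

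%==================================================================
\section{Preliminaries on symmetric products}\label{sec:prelim}

\noindent Everything in this section is standard (see \cite{EL, ENP}); we include the arguments for completeness. Fix $p\geq 0$, put $Y:=C_{p+1}$, and let $\pi\colon C^{p+1}\to Y$ send $(x_0,\ldots,x_p)$ to $x_0+\cdots+x_p$. The universal divisor
$$
D:=\{(\xi,x)\mid x\in\Supp\xi\}\subseteq Y\times C
$$
is isomorphic to $C_p\times C$, and it is finite and flat of degree $p+1$ over $Y$. For a line bundle $A$ on $C$, set
$$
E_A:=\pr_{1,*}(\pr_2^*A|_D)\quad\text{and}\quad N_A:=\det E_A.
$$
The symmetric sections of $\pi_*A^{\boxtimes(p+1)}$ form a line bundle $S_A$ on $Y$. It is multiplicative in $A$, and $S_{\sO_C(x)}$ is the restriction of $\sO_{Y\times C}(D)$ to $Y\times\{x\}$.

\medskip

The map $s_0\wedge\cdots\wedge s_p\mapsto\det(s_i(x_j))$ identifies $N_A$ with the sheaf of \emph{alternating} sections of $\pi_*A^{\boxtimes(p+1)}$. To check this near $\xi\in Y$, trivialize $A$ around $\Supp\xi$, and choose a function $t$ that is \'etale at the points of $\Supp\xi$ and separates them. Then $1,t,\ldots,t^p$ is a frame of $E_A$. Its wedge goes to the Vandermonde determinant $v=\prod_{i<j}(t(x_j)-t(x_i))$, and every alternating function is uniquely $v$ times a symmetric one. Moreover, the elementary symmetric functions of the $t(x_j)$ are local coordinates on $Y$, with Jacobian $\pm v$. Hence
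\begin{equation}\label{eq:N}
N_{A\otimes A'}\cong N_A\otimes S_{A'}\quad\text{and}\quad\omega_Y\cong N_{\omega_C}.
\end{equation}

\begin{lemma}\label{lem:N}
If $h^0(C,A)\leq p-m$, then $H^m(Y,N_A)=0$.
\end{lemma}

\begin{proof}
This group is the image of the antisymmetrization operator on $H^m(C^{p+1},A^{\boxtimes(p+1)})$. Each K\"unneth summand has $p+1-m$ factors equal to $H^0(C,A)$. Antisymmetrizing over these positions already kills the summand, because $\wedge^{p+1-m}H^0(C,A)=0$.
\end{proof}

Restriction to $D$ gives a map $\ev\colon H^0(C,B)\otimes\sO_Y\to E_B$, which is onto exactly when $B$ is $p$-very ample. In that case we define $M$ by the exact sequence
\begin{equation}\label{eq:M}
0\longrightarrow M\longrightarrow H^0(C,B)\otimes\sO_Y\xrightarrow{\ \ev\ }E_B\longrightarrow 0.
\end{equation}
It is a vector bundle of rank $r(B)-p$ with determinant $N_B^{-1}$.

\begin{lemma}[{Voisin \cite{Voisin}, Ein--Lazarsfeld \cite[Lemma 1.1]{EL}}]\label{lem:Voisin}
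For $p$-very ample $B$ and any $L$, the group $K_{p,1}(C,B;L)$ embeds in $H^1(Y,M\otimes N_L)$.
\end{lemma}

\begin{proof}
By (\ref{eq:M}), it suffices to identify $K_{p,1}(C,B;L)$ with the cokernel of
$$
\mu\colon H^0(Y,N_L)\otimes H^0(C,B)\longrightarrow H^0(Y,N_L\otimes E_B)=H^0\big(D,(N_L\boxtimes B)|_D\big).
$$
The source is $\wedge^{p+1}H^0(L)\otimes H^0(B)$. Via $(\pi,x_0)$, the divisor $D$ is the quotient of $C^{p+1}$ by the permutations of $x_1,\ldots,x_p$. So the target consists of the sections of $(B\otimes L)\boxtimes L^{\boxtimes p}$ that are alternating in $x_1,\ldots,x_p$ and locally divisible by $v$. These are the elements of $\wedge^pH^0(L)\otimes H^0(B\otimes L)$ that vanish along $x_0=x_1$, with no condition if $p=0$. Restriction to $x_0=x_1$ is the Koszul differential, so the target is the space of Koszul cycles. Finally, $\mu$ sends $s_0\wedge\cdots\wedge s_p\otimes b$ to $b(x_0)\det(s_i(x_j))$, and expanding along the column $j=0$ shows that $\mu$ is the Koszul differential as well.
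\end{proof}

%==================================================================
\section{Effective vanishing by induction on tensor powers}\label{sec:van}

\noindent We keep the notation of Section \ref{sec:prelim}. For a vector bundle $F$ on $Y\times C$ and a point $x\in C$, write $F_x$ for the restriction of $F$ to $Y\times\{x\}$.

\begin{lemma}\label{lem:family}
Suppose that $H^i(Y,F_x)=0$ for all $i<m$ and all $x\in C$, and that $H^m(Y,F_z)=0$ for one point $z\in C$. Then $H^m(Y\times C,F)=0$.
\end{lemma}

\begin{proof}
Let $i\leq m$ and $\sR^i:=R^i\pr_{2,*}F$. Pushing forward $0\to F\otimes\pr_2^*\sO_C(-x)\to F\to F_x\to 0$ gives an exact sequence
$$
H^{i-1}(Y,F_x)\longrightarrow\sR^i\otimes\sO_C(-x)\longrightarrow\sR^i\longrightarrow H^i(Y,F_x),
$$
whose outer terms are skyscraper sheaves at $x$. Near $x$, the middle arrow is multiplication by a local parameter. It is injective for every $x$, so the coherent sheaf $\sR^i$ is torsion-free. It is surjective for $x=z$, so the stalk of $\sR^i$ at $z$ is zero by Nakayama's lemma. Thus $\sR^i=0$ for all $i\leq m$, and therefore $H^m(Y\times C,F)=0$.
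\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:tensor}]
We use induction on $n$, for all $A$ and all $m\leq p$ at once. The case $n=0$ is Lemma \ref{lem:N}. For $n\geq 1$, put
$$
G:=M^{\otimes(n-1)}\otimes N_A\quad\text{and}\quad F:=(G\boxtimes B)(-D).
$$
By (\ref{eq:N}), we have $F_x\cong M^{\otimes(n-1)}\otimes N_{A(-x)}$.

If $i<m$, then $h^0(A(-x))\leq h^0(A)\leq p+(n-1)-i$ for every $x$. By induction,
\begin{equation}\label{eq:low}
H^i(Y,G)=0\quad\text{and}\quad H^i(Y,F_x)=0\quad\text{for all $i<m$ and all $x\in C$}.
\end{equation}
If $z\in C$ is general, then
$$
h^0(A(-z))=\max\{h^0(A)-1,\,0\}\leq p+(n-1)-m,
$$
where the right side is nonnegative because $m\leq p$. By induction again, $H^m(Y,F_z)=0$. Lemma \ref{lem:family} now gives $H^m(Y\times C,F)=0$.

Consider the sequence $0\to F\to G\boxtimes B\to(G\boxtimes B)|_D\to 0$. As $D$ is finite over $Y$, the last sheaf has the same cohomology as $G\otimes E_B$. We obtain an exact sequence
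$$
H^{m-1}(G\boxtimes B)\longrightarrow H^{m-1}(G\otimes E_B)\longrightarrow 0\longrightarrow H^m(G\boxtimes B)\longrightarrow H^m(G\otimes E_B).
$$
By (\ref{eq:low}) and the K\"unneth formula, $H^{m-1}(G\boxtimes B)=0$ and $H^m(G\boxtimes B)=H^m(G)\otimes H^0(B)$. Hence $H^{m-1}(G\otimes E_B)=0$, and $\ev$ is injective on $H^m(G)\otimes H^0(B)$. Tensoring (\ref{eq:M}) with $G$ gives the exact sequence
$$
H^{m-1}(G\otimes E_B)\longrightarrow H^m(G\otimes M)\longrightarrow H^m(G)\otimes H^0(B)\xrightarrow{\ \ev\ }H^m(G\otimes E_B),
$$
so $H^m(Y,G\otimes M)=0$, as required.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:van}]
Put $n:=r(B)-p-1$ and $A:=\omega_C\otimes B\otimes L^{-1}$. The hypothesis reads $h^0(C,A)\leq n$; in particular, $n\geq 0$. Since $M$ has rank $n+1$, we have $M^\vee\cong\wedge^nM\otimes N_B$. By (\ref{eq:N}), $\omega_Y\otimes N_B\otimes N_L^{-1}\cong N_A$. Serre duality therefore gives
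$$
H^1(Y,M\otimes N_L)^\vee\cong H^p(Y,\wedge^nM\otimes N_A).
$$
In characteristic zero, $\wedge^nM$ is a direct summand of $M^{\otimes n}$, so this group is zero by Theorem \ref{thm:tensor} with $m=p$. Lemma \ref{lem:Voisin} yields $K_{p,1}(C,B;L)=0$.

Now let $\xi\in Y$. Multiplication by a nonzero section of $\omega_C\otimes L^{-1}(\xi)$ would embed the $(n+1)$-dimensional space $H^0(C,B(-\xi))$ in $H^0(C,A)$, which is impossible. Thus $H^1(C,L(-\xi))=0$ for every $\xi$, and $L$ is $p$-very ample.
\end{proof}

%==================================================================
\section{Nonvanishing and the exceptional line bundles}\label{sec:nonvan}

\noindent From now on, $g\geq 2$ and $k:=\gon(C)\geq 2$. All the syzygies we need are supplied by the following classical result.

\begin{theorem}[{Green--Lazarsfeld \cite[Appendix]{Green}}]\label{thm:GL}
Let $L$ be a globally generated line bundle on $C$. A factorization $L=P\otimes Q$ with $r(P),r(Q)\geq 1$ forces $K_{i,1}(C;L)\neq 0$ for $1\leq i\leq r(P)+r(Q)-1$.
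\end{theorem}

The reference treats $i=r(P)+r(Q)-1$, and the smaller values follow. Indeed, if $K_{i,1}(C;L)=0$ for some $i\geq 1$, then the $i$-th term of the minimal resolution is generated in degrees $\geq i+2$, so $K_{i+1,1}(C;L)=0$ by minimality.

\medskip

By Riemann--Roch, an effective divisor $\xi$ imposes independent conditions on $H^0(C,\omega_C)$ exactly when $h^0(C,\sO_C(\xi))=1$. Consequently,
\begin{equation}\label{eq:canonical}
\text{$\omega_C$ is $p$-very ample}\quad\Longleftrightarrow\quad p\leq k-2.
\end{equation}
The two exceptions in Theorem \ref{thm:gon} are the equality cases of an elementary inequality.

\begin{lemma}\label{lem:extremal}
Let $H$ be a line bundle of degree $e\geq k$. Then $r(H)\leq e-k+1$, with equality if and only if one of the following holds:
\begin{enumerate}
\item $r(H)=2$ and $H$ is very ample, in which case $e=k+1\geq 4$;
\item $r(H)=1$ and $e=k$.
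\end{enumerate}
\end{lemma}

\begin{proof}
Put $s:=r(H)$. If $s\leq 0$, the inequality is strict, so assume that $s\geq 1$. Subtracting $s-1$ points from $H$ leaves at least two sections. Hence $e-s+1\geq k$, which is the inequality. For $s=1$, equality is condition (2).

Suppose that equality holds and $s\geq 2$. For any effective divisor $\eta$ of degree $s-2$, the bundle $H':=H(-\eta)$ has degree $k+1$ and $h^0(H')\geq 3$. For all $x,y\in C$, the bundle $H'(-x-y)$ has degree $k-1$, so $h^0(H'(-x-y))\leq 1$. Thus $h^0(H')=3$, and $H'$ embeds $C$ as a plane curve of degree $k+1$. Since $g\geq 2$, we have $k\geq 3$, and adjunction gives
$$
H(-\eta)^{\otimes(k-2)}\cong\omega_C\quad\text{for every $\eta\in C_{s-2}$}.
$$
If $s\geq 3$, we may replace a point $x$ of $\eta$ by a different point $y$, and we get $(k-2)x\sim(k-2)y$. This contradicts the definition of $k$. Hence $s=2$ and (1) holds.

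Conversely, let $H$ be very ample with $s=2$. Then $e\geq 4$ and $\omega_C\cong H^{e-3}$. A subscheme of $\nP^2$ of length $e-2$ imposes independent conditions on forms of degree $e-3$, so $\omega_C$ is $(e-3)$-very ample. By (\ref{eq:canonical}), $e-k+1\leq 2=s$, and equality holds.
\end{proof}

%==================================================================
\section{Proof of the effective gonality theorem}\label{sec:gon}

\noindent It remains to combine Theorems \ref{thm:van} and \ref{thm:GL}. The two factorizations of $L$ below are those of \cite[Corollary 4.2]{NP}, after which Niu--Park remark that a direct deduction of this kind is possible.

\begin{proof}[Proof of Theorem \ref{thm:gon}]
Put $H:=L\otimes\omega_C^{-1}$ and $e:=\deg H\geq k$. Since $\deg L\geq 2g$, the bundle $L$ is globally generated, and $r:=r(L)=e+g-2$. By Lemma \ref{lem:extremal},
$$
r(H)=e-k+1\ \text{ if }\varepsilon=1,\qquad r(H)\leq e-k\ \text{ if }\varepsilon=0,
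$$
and $\deg L$ has the stated value in each exceptional case. Riemann--Roch gives
\begin{equation}\label{eq:h1}
h^1(C,H)=r(H)-e+g\leq g-k+\varepsilon.
\end{equation}

We begin with the vanishing. It is immediate from the definition that $K_{i,1}(C;L)=0$ for $i\leq 0$. Let $i>r-k+\varepsilon$, and set $p:=r-1-i\leq k-2-\varepsilon$. By (\ref{eq:duality}), we must show that $K_{p,1}(C,\omega_C;L)=0$, which is trivial if $p<0$. If $p\geq 0$, then $\omega_C$ is $p$-very ample by (\ref{eq:canonical}), and (\ref{eq:h1}) gives
$$
h^1(C,L\otimes\omega_C^{-1})\leq g-k+\varepsilon\leq g-2-p=r(\omega_C)-p-1.
$$
So Theorem \ref{thm:van} applies with $B=\omega_C$.

For the nonvanishing, let $1\leq i\leq r-k+\varepsilon$. If $\varepsilon=0$, choose $P$ of degree $k$ with $r(P)=1$. Then $r(L\otimes P^{-1})\geq r-k\geq i$, and Theorem \ref{thm:GL} gives $K_{i,1}(C;L)\neq 0$. If $\varepsilon=1$, use $L=\omega_C\otimes H$ instead. Both factors have at least two sections, and
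$$
r(\omega_C)+r(H)-1=(g-1)+(e-k+1)-1=r-k+1\geq i.
$$
Theorem \ref{thm:GL} again gives $K_{i,1}(C;L)\neq 0$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Castryck}
Wouter Castryck,
\emph{A lower bound for the gonality conjecture},
Mathematika, \textbf{63} (2): 561--563, 2017.

\bibitem{CKP}
Junho Choe, Sijong Kwak, and Jinhyung Park,
\emph{Syzygies of secant varieties of smooth projective curves and gonality sequences},
arXiv:2307.03405, 2023.

\bibitem{EL93}
Lawrence Ein and Robert Lazarsfeld,
\emph{Syzygies and Koszul cohomology of smooth projective varieties of arbitrary dimension},
Invent. Math., \textbf{111}: 51--67, 1993.

\bibitem{EL}
Lawrence Ein and Robert Lazarsfeld,
\emph{The gonality conjecture on syzygies of algebraic curves of large degree},
Publ. Math. Inst. Hautes \'Etudes Sci., \textbf{122}: 301--313, 2015.

\bibitem{ENP}
Lawrence Ein, Wenbo Niu, and Jinhyung Park,
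\emph{Singularities and syzygies of secant varieties of nonsingular projective curves},
Invent. Math., \textbf{222} (2): 615--665, 2020.

\bibitem{FK}
Gavril Farkas and Michael Kemeny,
\emph{Linear syzygies of curves with prescribed gonality},
Adv. Math., \textbf{356}: 106810, 2019.

\bibitem{Green}
Mark L. Green,
\emph{Koszul cohomology and the geometry of projective varieties}, with an appendix by Mark Green and Robert Lazarsfeld,
J. Differential Geom., \textbf{19} (1): 125--171, 1984.

\bibitem{GL}
Mark Green and Robert Lazarsfeld,
\emph{On the projective normality of complete linear series on an algebraic curve},
Invent. Math., \textbf{83} (1): 73--90, 1986.

\bibitem{LLP}
JeongDon Lee, Li Li, and Jinhyung Park,
\emph{Graded Betti numbers of general curves of large degree},
arXiv:2609.11161, 2026.

\bibitem{NP}
Wenbo Niu and Jinhyung Park,
\emph{Effective gonality theorem on weight-one syzygies of algebraic curves},
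arXiv:2405.13446, 2024. Statement numbers refer to the version of May 2024.

\bibitem{Park}
Jinhyung Park,
\emph{Syzygies of algebraic varieties through symmetric products of algebraic curves},
arXiv:2405.18022, 2024.

\bibitem{Rathmann}
J\"urgen Rathmann,
\emph{An effective bound for the gonality conjecture},
arXiv:1604.06072, 2016.

\bibitem{Voisin}
Claire Voisin,
\emph{Green's generic syzygy conjecture for curves of even genus lying on a $K3$ surface},
J. Eur. Math. Soc., \textbf{4} (4): 363--404, 2002.

\end{thebibliography}

\end{document}
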